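# Every constructible combinatorial class can be sampled exactly in linear time

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that every class defined by a well-founded combinatorial specification, labelled or unlabelled, has a sampler that returns an exactly uniform object of exactly size $n$ in expected time $O(n)$. The bound includes all preprocessing and holds on a word RAM, without real arithmetic or numerical oracles. No irreducibility, aperiodicity or singularity hypothesis is needed. Linear-time exact samplers were previously known for particular families, such as irreducible context-free structures and Pólya trees. The proof rests on a local regularity theorem for the counting sequences of all constructible classes.

## 1. Introduction

A *specification* is a finite system of equations between combinatorial classes, built from $1$, the atom $\mathcal Z$, $+$, $\times$, Seq, Set and Cyc. The number of components may be restricted to a finite union of intervals. In the unlabelled setting, Set allows repetitions. A well-founded specification defines *constructible* classes, with finitely many objects of each size [17, §7.1].

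Pivoteau, Salvy and Soria [17] gave Newton iterations for the coefficients and values of the generating functions of these classes. Their motivation was uniform random generation. We determine the complexity of that problem.

**Theorem 1.** *Let $\mathcal A$ be a constructible class, labelled or unlabelled. There is an algorithm that, given $n$ with $\mathcal A_n\ne\emptyset$, outputs an exactly uniform element of $\mathcal A_n$ in expected time $O(n)$, preprocessing included.*

The machine is a RAM with words of $\Theta(\log n)$ bits that can draw a uniform random word in one step. The output is the derivation tree of the object, so the bound is optimal. The theorem covers, for example, all unambiguous context-free languages, unlabelled series-parallel networks, unlabelled functional graphs, and arbitrarily nested sets and cycles.

### Previous results

Two methods apply to general specifications.

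- **The recursive method** [12]. With certified floating-point arithmetic it samples in expected time $O(n^{1+\varepsilon})$ after $O(n^{2+\varepsilon})$ preprocessing, or $O(n^{1+\varepsilon})$ preprocessing for context-free grammars (Denise and Zimmermann [6]). The exact tables of [17] cost $n^{2+o(1)}$ bit operations. It is remarked in [5] that fast multiplication [14] reduces floating-point preprocessing to $n^{1+o(1)}$. This requires control of relative errors, for which I know no proof covering all specifications.
- **Boltzmann sampling** [8, 10]. It is often linear for approximate size, but exact size typically costs quadratic time.

Bassino and Sportiello [2] set the goal of quasi-linear exact sampling, without preprocessing, essentially wherever Boltzmann sampling is available. Linear time has been reached for several families, often with unit-cost real arithmetic. They include regular languages [3], simply generated trees [7], enriched trees [15], irreducible context-free structures [18] and, in 2026, Pólya trees [19]. Fusy and Pivoteau [13] obtain linear time for supercritical composition schemes, with an output that is in general only asymptotically uniform.

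### The structural theorem

The asymptotics of general specifications are very diverse. Even the effective theory of [16] is restricted to labelled classes with algebraic-logarithmic singularities. We replace asymptotics by a weaker statement that always holds.

Generating functions are exponential in the labelled case and ordinary in the unlabelled case. We write $f_m=[z^m]F$.

**Theorem 2.** *The generating function of a constructible class is a finite sum of series with nonnegative coefficients, called terms, with the following property for some integer $q\ge1$. For every term $F$ and every large $n$ with $f_n>0$, there is $x>0$ such that $F(x)<\infty$ and*

1. *$f_nx^n\ge \exp(-O(\log^2 n))\,F(x)$;*
2. *$\frac13 f_nx^n\le f_mx^m\le 3f_nx^n$ whenever $m\equiv n \pmod q$ and $|m-n|\le n^{0.07}$.*

Sections 2–4 prove Theorem 2. Section 5 turns each term into a circuit of polylogarithmic depth. In Section 6, part 1 lets us tabulate all sizes up to $n^{0.98}$ at low precision in sublinear time. Part 2 lets us assemble such pieces into an object of size exactly $n$.

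Several ideas are borrowed. The circuit is a subtraction-free form of Newton's iteration, read through Strahler numbers [17, §6.4; 9], in the spirit of [20]. Rescaling before fast multiplication appears in [14]. Correcting overestimates by rejection appears in [4], and computing exactly only when necessary in [6]. Making failed trials cheap is the principle of [1, 7].

Throughout, constants depend only on the specification, $c$ denotes positive constants, and $n$ is large. Small $n$ are handled by table lookup. The notation $\tilde O$ hides powers of $\log n$. Parameters are rounded to integers where needed.

## 2. Objects and weighted trees

### Normal form

With auxiliary variables, every equation defines a variable $Y$ as one of
$$1,\quad \mathcal Z,\quad U+V,\quad U\times V,\quad \mathrm{Set}_k(U),\quad \mathrm{Cyc}_k(U),\quad \mathrm{Set}_{\ge k}(U),\quad \mathrm{Cyc}_{\ge k}(U),$$
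where $k\ge2$. Sequences are expressed by $Y=1+U\times Y$. We delete empty and unreachable classes.

Arguments of Set and Cyc have no object of size $0$. The definition in [17] allows such components when the cardinality is bounded. They are removed by distinguishing their finitely many patterns, which leaves sets, or cycles of tuples, of components of positive size.

In the unlabelled case we also make three rewritings.

- Each finite class becomes an explicit sum of powers of $\mathcal Z$.
- For finite $U$, $\mathrm{Set}_{\ge k}(U)$ becomes a sum of products of classes $u^i$ and $u^k\mathrm{Seq}(u)$, $u\in U$, by recording multiplicities.
- For a singleton $U$, $\mathrm{Cyc}_{\ge k}(U)$ becomes $U^k\mathrm{Seq}(U)$.

Every remaining Set or Cyc variable then defines an infinite class.

An object is a derivation tree. Children of a Set node are unordered, and children of a Cyc node are taken up to rotation. An object of size $m$ has $O(m+1)$ nodes. Indeed, there are finitely many objects of size $0$, and a chain of nodes of equal size cannot repeat a variable, since pumping would give infinitely many objects of one size.

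### Weighted grammars

For $r\ge1$ put
$$E_r(u)=\sum_{i\ge0}\frac{u^i}{(i+r)!},\qquad \Lambda_r(u)=\sum_{i\ge0}\frac{u^i}{i+r}.$$
In the labelled case, the four Set and Cyc constructions have generating functions $U^k/k!$, $U^k/k$, $U^kE_k(U)$ and $U^k\Lambda_k(U)$.

In the unlabelled case, put $U_j=U(z^j)/j$ and $W=\sum_{j\ge1}U_j$. With $\varphi$ Euler's function, Pólya's formulas [11, Ch. I] give
$$
\begin{aligned}
\mathrm{Set}_k(U)&=\sum_{r}\ \sum_{j_1+\dots+j_r=k}\frac{U_{j_1}\cdots U_{j_r}}{r!},\\
\mathrm{Set}_{\ge k}(U)&=\sum_{r}\ \sum_{j_1+\dots+j_{r-1}<k\le j_1+\dots+j_r}U_{j_1}\cdots U_{j_r}\,E_r(W),\\
\mathrm{Cyc}_k(U)&=\sum_{j\mid k}\frac{\varphi(j)}k\,\big(U^{k/j}\big)(z^j),\\
\mathrm{Cyc}_{\ge k}(U)&=\sum_{j\ge1}\frac{\varphi(j)}j\,\big(U^{\lceil k/j\rceil}\Lambda_{\lceil k/j\rceil}(U)\big)(z^j).
\end{aligned}\tag{1}
$$
For the second line, expand $\exp W$ and cut each sequence of indices when its sum first reaches $k$.

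We obtain a finite *weighted grammar*. Besides polynomial equations with positive rational coefficients, it has two kinds of equation.

- A *list* is $V=\Phi(U)$, with $\Phi=E_r$ or $\Lambda_r$. Its node has $i\ge0$ ordered children and weight $[u^i]\Phi$.
- A *dilation* is $V=\sum_{j\in J}w_jU(z^j)$, where $J\subset\{2,3,\dots\}$ is a singleton or a half-line, and $w_j$ is $1/j$ or $\varphi(j)/j$. Its node carries an index $j$, has weight $w_j$, and has one child that stands for $j$ identical copies.

In both cases $U(0)=0$. From now on, a *tree* is a derivation in a weighted grammar. Its weight $w(\tau)$ is the product of its node weights. The size of a node is its subtree's contribution to the total size, copies included.

A tree of size $m$ has $O(m+1)$ nodes and decodes to an object in time $O(m+1)$. In the unlabelled case, the trees representing one object have total weight $1$, as in [10]. For multisets, this is (1) with a separate variable for each object of $U$. A cycle of $pd$ components with primitive period $p$ receives weight $p\sum_{j\mid d}\varphi(j)/(pd)=1$. In the labelled case we label the atoms by a uniform permutation, and the weights cancel the choices of order and rotation.

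It therefore suffices to sample a tree of size $n$ with probability proportional to its weight.

## 3. Terms and the lower bound

Write $F\lesssim G$ if $f_m\le(m+2)^{O(1)}g_m$ for all $m\ge0$. We prove such inequalities by maps that change the size by a constant and can be inverted given $O(\log m)$ extra bits. In the labelled case, added atoms receive the largest labels, and the factorials change only by a polynomial factor. A *context* is an object with one subtree removed.

Call a nonnegative series $L$ *splittable* if there are $c,C>0$ such that every $j\ge C$ admits integers $j',j''\in[cj,(1-c)j]$ with
$$j\le j'+j''\le j+C,\qquad L_j\le j^C L_{j'}L_{j''}.\tag{2}$$
This property is preserved by finite sums, by $z\mapsto z^k$, and by changing coefficients by polynomial factors.

**Lemma 3.** *The generating function $U$ of a constructible class is splittable. In the unlabelled case with $U(0)=0$, so is $W=\sum_iU(z^i)/i$.*

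*Proof.* Let $d\ge2$ bound the arities of all nodes other than $\mathrm{Set}_{\ge k}$ and $\mathrm{Cyc}_{\ge k}$. In an object of large size $j$, take the lowest node $v$ of size greater than $j/2$.

Suppose a child of $v$ has size at least $j/(4d)$. Remove its subtree and plant it in a fixed context. Fill the hole left behind with a fixed object.

Otherwise $v$ has more than $2d$ children, so its arity is unbounded. Remove a run of consecutive children of total size between $j/8$ and $j/4$. Attach them to a new node of the same type, planted in a fixed context. Add $k$ fixed children to both nodes.

In either case we get two objects whose sizes $j',j''$ satisfy the constraints in (2). The original is recovered from this pair and $O(\log j)$ bits. There are $O(j)$ possible pairs of sizes, which gives (2).

For $W$, let $u_{j/i}/i$ be the largest summand of $W_j$. If $i=1$, split as for $U$. If $i\ge2$, take $j'=\lfloor i/2\rfloor j/i$ and $j''=j-j'$. Both $W_{j'}$ and $W_{j''}$ are at least $u_{j/i}/j$. Since $u_{j/i}$ is an integer, $W_j\le j\,u_{j/i}^2\le j^3W_{j'}W_{j''}$. ∎

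Call $F$ *nearly exponential* if
$$z^{e}\exp L\ \lesssim\ F\ \lesssim\ z^{e'}\exp L\tag{3}$$
for integers $e\ge0$, $e'$ and a splittable series $L$ with $L(0)=0$ and positive radius of convergence. Monomials qualify, with $L=0$. The property is preserved by products and by $z\mapsto z^k$. We use the fact that constructible classes have generating functions of positive radius [17, §9.3].

**Lemma 4.** *The generating function of $\mathcal A$ is a finite sum of nearly exponential terms*
$$F=w\,z^a\prod_hG_h(z^{k_h}),$$
*where $w>0$ is rational and the $G_h$ are generating functions of classes in normal form.*

*Call a term* symmetric *if we are in the unlabelled case and the specification of some $G_h$ uses Set or Cyc. For a symmetric term, $L_j\ge1$ on an infinite arithmetic progression.*

*Proof.* Let $K_{Y,V}$ be the class of contexts with root $Y$ and hole $V$, and put $K_Y=K_{Y,Y}$. These classes are constructible, by differentiating the specification. Cutting the path to the hole at its $Y$-nodes gives $K_Y=\mathrm{Seq}(P)$ for a class $P$. For any constructible class $K=\mathrm{Seq}(P)$, the series $L=\log K=\sum_iP^i/i$ satisfies $K_j/j\le L_j\le K_j$ for $j\ge1$. Hence $L$ is splittable.

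Call a recursive strongly connected component of the dependency graph *branching* if one of its nodes can have two children in the component. This is automatic if it contains a Set or Cyc variable. The following classes are nearly exponential.

**(a)** $\mathrm{Set}_{\ge k}(U)$. It is contained in $\mathrm{Set}(U)$, and adding $k$ fixed components gives the reverse comparison. Take $L=U$ in the labelled case and $L=W$ in the unlabelled case.

**(b)** $\mathrm{Cyc}_{\ge k}(U)$. Compare it with $\mathrm{Seq}(U)$: open a cycle, or append $k$ fixed components to a sequence and close it.

**(c)** A variable $Y$ of a branching component. Compare it with $K_Y$: fill a hole with a fixed object, or plug a $Y$-object into a fixed context with two $Y$-holes.

**(d)** $K_{Y,V}$, for $Y,V$ in the same non-branching recursive component. Compare it with $K_Y$ by composing with fixed contexts.

Now proceed by induction over the components. In a non-branching recursive component, the nodes of a $Y$-object that belong to the component form a path from the root. Thus $Y$ is a sum of products $K_{Y,V}X$, where $V=V'+X$ is an equation with $X$ outside the component. A non-recursive variable is a monomial, or of kind (a) or (b), or a polynomial in finitely many series $U(z^j)$ with $U$ a lower variable. Expanding gives the terms.

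Finally, consider an unlabelled factor whose specification uses Set or Cyc. In case (a), $U$ is infinite. By the first part of the lemma its sizes contain an infinite progression, and $L_j\ge u_j\ge1$ there.

In the other cases $\exp L=\mathrm{Seq}(P)$, and $P$ has at least two elements. In (b) this follows from the normal form. In (c) and (d), infinitely many different objects occur as subtrees beside the path to the hole, so $P$ is infinite. Two elements of sizes $s,s'$ yield at least $2^i$ sequences of size $i(s+s')$. Hence $L_{i(s+s')}\ge1$ for large $i$. ∎

The grammar of a term consists of a copy of the grammar of each $G_h$, with atoms of size $k_h$. Only symmetric terms then contain dilations. The decomposition merely regroups trees, so we may sample from the trees of all terms together and still decode in linear time.

**Lemma 5.** *Let $L\ne0$ be splittable, with $L(0)=0$ and positive radius. Let $\gamma$ be the gcd of its support. There is $x_0>0$ such that every large multiple $n$ of $\gamma$ admits $x\ge x_0$ with $xL'(x)\le n$ and*
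$$x^n[z^n]\exp L\ \ge\ \exp\big(L(x)-O(\log^2n)\big).$$

*Proof.* Fix a multiple $C_0$ of $\gamma$ such that all multiples of $\gamma$ from $C_0$ onwards are sums of elements of the support. Put $m=n-C_0$.

For $T\ge n$, truncate $L$ at degree $T$ and choose $x=x_T$ so that $\sum_{j\le T}jw_j=m$, where $w_j=L_jx^j$. Since $L$ has positive radius, $x\ge x_0$ for a constant $x_0>0$. Let $S=\sum_{j\le T}jX_j$, with independent $X_j\sim\mathrm{Poisson}(w_j)$, and put $p_s=\mathbb P(S=s)$. Then
$$sp_s=\sum_jjw_jp_{s-j},\qquad\text{so}\qquad p_{s+j}\ge w_jp_s/n\quad\text{if } s+j\le n.\tag{4}$$
We show that $p_n\ge\exp(-O(\log^2n))$, uniformly in $T$.

*A likely jump across $m$.* Summing the identity in (4) over $s\ge m$ and using $\mathbb ES=m$ gives
$$\sum_{s<m}p_s\sum_{j\ge m-s}jw_j=\mathbb E(S-m)^+=\tfrac12\mathbb E|S-m|\ge\tfrac12(1-p_m).$$
If $p_m\ge1/2$, put $s=m$. Otherwise some $s<m$ satisfies $p_s\sum_{j\ge m-s}jw_j\ge1/(4n)$. The inner sum is at most $n$, so $p_s\ge1/(4n^2)$. It is also at least $1/(4n)$, so some $j\ge m-s$ has $j^3w_j\ge1/(8n)$.

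*Likely jumps at every smaller scale.* Fix $K>\max(C,3)$, and call $j$ *heavy* if $j^Kw_j\ge1/(8n)$. By (2) and $x\ge x_0$, we have $w_j=O(j^Cw_{j'}w_{j''})$. Since $j'j''\ge c^2j^2$, it follows that
$$(j'^Kw_{j'})(j''^Kw_{j''})\ge j^Kw_j$$
for all $j$ above a constant $j_0$. So if such a $j$ is heavy, one of $j',j''$ is heavy. Descending from the jump found above, we obtain a heavy number in $[cd,d]$ for every $d$ with $j_0\le d\le m-s$.

*Filling the gap.* Greedily write $m-s$ as a sum of $O(\log n)$ heavy numbers and a remainder below $j_0$. Each heavy number used has $w_j\ge n^{-O(1)}$. The remainder plus $C_0$ is a bounded multiple of $\gamma$. It is therefore a sum of $O(1)$ bounded elements of the support, each with $w_j\ge c$. Applying (4) $O(\log n)$ times gives the bound on $p_n$.

As $T\to\infty$, $x_T$ decreases to some $x\ge x_0$. Both claimed inequalities hold at this $x$ with $L(x)$ and $L'(x)$ replaced by any fixed truncation. Hence they hold for $L$. ∎

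**Proof of Theorem 2, part 1.** By (3), for large $n$ we have $f_n>0$ exactly when $L\ne0$ and $n\equiv e\pmod\gamma$. Apply Lemma 5 at $n-e$ to get $x_1$, and note that $x_0\le x_1=O(n)$. Put $x=x_1\exp(-1/n)$. The factor $\exp(-m/n)$ absorbs the polynomial loss in (3), so $F(x)\le n^{O(1)}\exp L(x_1)$. The lower bound in (3) gives $f_nx^n\ge\exp(L(x_1)-O(\log^2n))$. ∎

For a symmetric term, Lemma 4 and $x_1L'(x_1)\le n$ force $x_1\le1-cn^{-1/2}$. Thus
$$c\le x\le n^2,\qquad\text{and}\qquad x\le1-n^{-0.6}\ \text{ if the term is symmetric}.\tag{5}$$

## 4. Local smoothness

Put $D=n^{0.7}$. A tree is *bad* if it has a dilation node of size greater than $D$, and *good* otherwise.

**Lemma 6.** *For a symmetric term and any $0<y\le1-n^{-0.6}$,*
$$\sum_{\tau\text{ bad},\ |\tau|\le2n}w(\tau)y^{|\tau|}\le\exp(-n^{0.09})\sum_{m\le2n}f_my^m .$$

*Proof.* A tree of the term represents a tuple of objects, and every tuple receives the same total weight. A tuple represented by a bad tree has a Set or Cyc node with $j\ge2$ identical groups of children, of total size greater than $D$. Delete all but one group, and add at most $k$ fixed children to restore the cardinality constraint. The size drops by at least $D/3$, and the map is $n^{O(1)}$-to-one. Finally, $n^{O(1)}y^{D/3}\le\exp(-n^{0.09})$. ∎

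**Proof of Theorem 2, part 2.** Draw a tree with probability $w(\tau)x^{|\tau|}/F(x)$. We show that its size contains a Poisson variable of large mean.

*Step 1: replace recursion by lists.* Regard lists and dilations as symbols, and eliminate the other nonterminals one at a time. If $V=PV+P'$ with $V$ absent from $P'$, substitute $V=P'\cdot\frac1{1-P}$. Regard $\frac1{1-P}$ as a new list, whose argument $P$ may contain $V$. In the end, $F$ and all list arguments are polynomials with positive coefficients in $z$, the dilations, and finitely many lists.

In each of these polynomials, make one round of substitutions. Split off the lowest monomial of each dilation, and replace each list $\Phi(U)$ by $\Phi(0)+U\Phi^+(U)$. The function $\Phi^+$ is again $1/(1-u)$, some $E_r$ or some $\Lambda_r$. Every list argument now has a *pure* monomial, meaning a constant times $z^a$, where necessarily $a\ge1$. Let $q$ be a common multiple of the exponents of all these pure monomials, over all terms.

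These operations regroup trees without changing their weights, sizes or goodness.

*Step 2: an inequality.* For a polynomial $U$ as above, let $U^{\rm pure}$ be the value at $x$ of its pure monomials. Let $U^{\rm list}$ be the value of its monomials that contain a list. Before the last substitution, this is the contribution in which some list is nonempty. We claim that every list argument satisfies
$$U(x)=O(\log n)\,(U^{\rm pure}+U^{\rm list}).\tag{6}$$
By (5), $U^{\rm pure}\ge c$. Without dilations, (6) is trivial. So let the term be symmetric, with radius of convergence $\rho\le1$.

If $\rho<1$, every dilated series has radius at least $\rho$ and is evaluated only at points $x^j\le\rho^j$ with $j\ge2$. All dilations therefore have bounded values, and (6) follows.

If $\rho=1$, there are no branching components and no $\mathrm{Cyc}_{\ge k}$ variables, since the proof of Lemma 4 shows that these grow exponentially. Call $U$ *tame* if $U(x)=O(1+U^{\rm list})$. Powers of $z$ and lists are tame, and so are sums of tame polynomials. Products of tame polynomials are tame because all values are at least $c$ and
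$$(UV)^{\rm list}\ge\max\big(U^{\rm list}V(x),\,U(x)V^{\rm list}\big).$$
By induction over the components, every variable of the specification is tame:

- A recursive variable is a polynomial in lists and lower variables.
- $\mathrm{Set}_k(U)$ and $\mathrm{Cyc}_k(U)$ have value $O(U(x)^k)$ and contain a constant multiple of $U^k$.
- For $\mathrm{Set}_{\ge k}(U)$, the part without lists is $O(W(x)^k)$. The part with lists is at least $U(x)^kW(x)^k/(2k)!$.

The arguments $P$ from Step 1 are polynomials in variables and lists, hence tame. The only other list arguments are the series $W$. They satisfy $W^{\rm list}\ge U^{\rm list}$ and, by (5),
$$W(x)\le U(x)\sum_{j\ge1}x^{j-1}/j=O(\log n)\,U(x).$$
This proves (6).

*Step 3: Poisson representation.* Each list function has the form $\Phi(u)=\int\exp(tu)\,\mu(dt)$ for a finite measure $\mu$ on $(0,\infty)$. Indeed,
$$\frac1{1-u}=\int_0^\infty\exp(tu-t)\,dt,\quad E_r(u)=\int_0^1\frac{(1-t)^{r-1}}{(r-1)!}\exp(tu)\,dt,\quad \Lambda_r(u)=\int_0^1\frac{s^{r-1}\,ds}{1-su}.$$

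The size and goodness of the random tree can thus be generated by a branching process of *cells*. Each cell carries a monomial. The root chooses a monomial of $F$ with probability proportional to its value at $x$. Each factor $z$ contributes size $1$, and each dilation factor contributes an independent random size. Each list factor $\Phi(U)$ draws a duration $t$ with law proportional to $\exp(tU(x))\mu(dt)$. For every monomial $M$ of $U$, it then has $\mathrm{Poisson}(tM(x))$ child cells carrying $M$.

Pure child cells have no descendants. Conditionally on everything else, the size is therefore
$$S+\sum_a aX_a,\qquad X_a\sim\mathrm{Poisson}(\lambda_a)\text{ independent},\tag{7}$$
where $S$ is fixed and each $a$ divides $q$. Here $\lambda=\sum_a\lambda_a$ is the sum of $tU^{\rm pure}$ over all lists.

*Step 4: $\lambda$ is large.* We claim that
$$\mathbb P(\text{good},\ \text{size}\ge n/2,\ \lambda\le n^{0.21})\le\exp(-cn^{0.2}).\tag{8}$$
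Explore the lists one at a time. Each duration stochastically dominates the normalized measure $\mu$. So each list adds at least $c$ to $\lambda$ with conditional probability at least $c$. By Chernoff's bound, we may assume on the event in (8) that there are fewer than $n^{0.22}$ lists.

For each monomial $M$, let successive lists read their child counts from consecutive intervals of one unit-rate Poisson process $\Pi_M$. If $\sigma_M$ is the total length used, then $\Pi_M(\sigma_M)$ child cells carry $M$. Except with probability $\exp(-cn^{0.2})$,
$$\sigma/2-n^{0.2}\le\Pi_M(\sigma)\le2\sigma+n^{0.2}\qquad\text{for all }\sigma\ge0\text{ and all }M.$$
Hence $\sigma_M=O(n^{0.22})$ for every monomial containing a list. Together with $\lambda\le n^{0.21}$ and (6), this gives $\sum_M\sigma_M=\tilde O(n^{0.22})$. So there are $\tilde O(n^{0.22})$ cells. In a good tree each contributes size $O(D)$, for a total of $o(n)$. This proves (8).

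*Step 5: conclusion.* Let $m,m'$ be congruent to $n$ modulo $q$ and within $n^{0.07}$ of $n$. If $\lambda>n^{0.21}$, some $\lambda_a\ge n^{0.2}$. Condition also on the other Poisson variables in (7). The sizes $m,m'$ then correspond to values $d,d'$ of $X_a$ whose difference is an integer of absolute value at most $2n^{0.07}$.

If $|d-\lambda_a|>n^{0.01}\sqrt{\lambda_a}$, then $\mathbb P(X_a=d)\le\exp(-cn^{0.02})$. Otherwise, consecutive Poisson probabilities between $d$ and $d'$ have ratios $1+O(n^{-0.09})$, so $\mathbb P(X_a=d)\le2\,\mathbb P(X_a=d')$. Using (8) and Lemma 6, we get
$$\mathbb P(\text{size}=m)\le2\,\mathbb P(\text{size}=m')+\exp(-n^{0.01}).$$
By part 1, the last term is $o(\mathbb P(\text{size}=n))$. Take $m'=n$, and then exchange the roles of $m$ and $m'$. ∎

## 5. A shallow circuit

A *circuit* is an acyclic network with inputs $z^a$ ($a\ge0$), binary product gates, and sum gates with positive rational coefficients. A *parse tree* selects one summand at each sum gate and both factors at each product gate. It has a size and a weight in the obvious way.

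Put $\ell=2\lceil\log^2n\rceil$ and $\eta=2^{-\ell/2}$.

**Lemma 7.** *For each term one can build, in time $\tilde O(D)$, a circuit of depth $\Delta=O(\log^3n)$ with coefficients of $\tilde O(1)$ bits and the following properties.*

1. *It has levels $j=1,\dots,D$, each with $\tilde O(1)$ gates computing polynomials in $z^j$. The output is at level $1$. Levels are joined only by dilation gates, which at level $j$ sum gates from levels $ij$ with $i\ge2$.*
2. *A parse tree of size $m$ has $O(m+1)$ nodes and decodes in linear time to a tree of the term, of the same size.*
3. *The parse trees decoding to $\tau$ have total weight $\theta(\tau)w(\tau)$, with $\theta(\tau)\le1$. If $\tau$ is good and $|\tau|\le2n$, then $\theta(\tau)\ge1-\eta/2$, and $\theta(\tau)$ is computable in polynomial time.*

*Proof.* We start from the weighted grammar of the term, without the rewriting of Section 4.

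*Removing lists.* For $0\le h\le\ell$, consider the two families
$$
\begin{aligned}
X_h&=(1+2^{-\ell}u)^{2^h}-1,&\text{for which}\quad X_h&=2^{h-\ell}u+\sum_{i<h}2^{h-1-i}X_i^2;\\
X_h&=2^h\big(1-(1-u)^{2^{-h}}\big),&\text{for which}\quad X_h&=u+\sum_{1\le i\le h}2^{-i-1}X_i^2 .
\end{aligned}
$$
The equations follow from $X_h=2X_{h-1}+X_{h-1}^2$ and $X_h=X_{h-1}+2^{-h-1}X_h^2$, respectively. The coefficients of $u^i$ in the two series $X_\ell$ are
$$\frac1{i!}\prod_{s=1}^{i-1}(1-s2^{-\ell})\qquad\text{and}\qquad\frac1i\prod_{s=1}^{i-1}(1-2^{-\ell}/s).\tag{9}$$

Define $X^{[r]}=\sum_{i>r}([u^i]X)\,u^{i-r}$. The identity
$$(X^2)^{[r]}=X^{[r]}X+\sum_{s=1}^r([u^s]X)\,X^{[r-s]}$$
gives a grammar for the series $X_h^{[r]}$. All its nonterminals generate nonempty words, and its unary rules decrease $r$. So a derivation of $u^i$ has $O(i)$ nodes.

Replace $E_r$ and $\Lambda_r$ by $[u^r]X_\ell+X_\ell^{[r]}$, using the first and second family respectively. By (9), this multiplies the weight of a tree of size at most $2n$ by an explicit factor between $1-O(n^22^{-\ell})$ and $1$. It increases no weight.

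*Removing recursion.* Treat monomials and dilations as terminals. We now have a grammar of size $\tilde O(1)$, and may assume that its rules have arity at most two. A leaf has Strahler number $0$. An internal node has the maximum number of its children, plus one if two children attain that maximum.

Let $Y_h$ be the vector of series of derivations with Strahler number $h$. Then
$$Y_h=(\mathrm{Id}+J_h+J_h^2+\cdots)\,v_h .$$
Here $v_0$ lists the terminal rules, and $v_h$ for $h\ge1$ lists the binary rules with both children in $Y_{h-1}$. The matrix $J_h$ lists the unary rules, and the binary rules with one child left open and the other in $Y_0+\dots+Y_{h-1}$.

Put $s=\lceil2\log_2n\rceil$ and keep only $h\le s$. Compute the powers $J_h^{2^i}$ by squaring, and replace the geometric series by $T_0$, where
$$T_s=\mathrm{Id},\qquad T_i=\mathrm{Id}+J_h^{2^i}\big(\mathrm{Id}+J_h^{2^i}\big)T_{i+1}.$$
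Each power $J_h^t$ with $t\le2^{s+1}-2$ occurs exactly once, and parsing it uses $O(t+1)$ nodes. Thus every derivation occurs at most once, and every derivation with at most $n^2$ nodes occurs. The number of nodes grows by a constant factor, and decoding concatenates paths in linear time. This circuit has size $\tilde O(1)$ and depth $O(\log^2n)$.

*Dilations.* Level $j$ is a copy of this circuit with $z$ replaced by $z^j$. Its dilation terminals become sum gates fed by the levels $ij\le D$. Good trees never need a level beyond $D$. A path meets $O(\log n)$ levels, and there are $\tilde O(D)$ wires in total. ∎

## 6. The sampler

We keep the terms with $f_n>0$. For large $n$, this is a fixed congruence condition. Sections 6.1–6.3 are carried out for each such term. Put
$$b=\log^4n,\qquad N=n^{0.98},\qquad H=n^{0.04},\qquad R=\Delta n/N=\tilde O(n^{0.02}).$$
Floating-point numbers have $O(b)$-bit mantissas. Their exponents have $\tilde O(1)$ bits, by the depth bound.

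### 6.1 Tuning

Let $Q_g$ be the polynomial computed at gate $g$, and let $Q$ be the output polynomial. Then $Q\le F$ coefficientwise. We can evaluate $Q$ and $Q'$ with relative error $2^{-b/2}$ in time $\tilde O(D)$.

We minimize $Q(y)y^{-n}$ over $[1/n,n^2]$, or over $[1/n,1-n^{-0.6}]$ for a symmetric term. The function $s\mapsto\log Q(\exp s)-ns$ is convex, and its derivative is at least $-n$. Bisect on the sign of the derivative down to an interval of length $1/n$, and keep the left end. This finds the minimum within a constant factor, using $O(\log n)$ evaluations. By (5) and Theorem 2, the resulting $y$ satisfies
$$Q(y)\,y^{-n}\le\exp(O(\log^2n))\,f_n.\tag{10}$$

We next compare $y$ with the point $x$ of Theorem 2, which the algorithm never computes. Take $m=n\pm q\lfloor n^{0.07}/q\rfloor$. Theorem 2 and Lemmas 6 and 7 give $x^m[z^m]Q\ge cf_nx^n$. By (10), $(y/x)^{m-n}\le\exp(O(\log^2n))$ for both signs. Hence $|\log(y/x)|=\tilde O(n^{-0.07})$, and
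$$f_my^m=O(f_ny^n)\qquad\text{if } m\equiv n\!\!\pmod q\text{ and }|m-n|\le n^{0.065}.\tag{11}$$

### 6.2 Tables and descents

From now on, dilation gates discard sizes above $D$, so only good trees remain. Give each input $z^a$ the value $y^a$, rounded down with relative error at most $2^{-b}$. The input $z^0$ keeps the value $1$. The *mass* of a parse tree is its weight times the product of its input values.

For each gate $g$ we compute a table $t_g[k]$ that bounds from above the total mass of its parse trees of size $k$. At level $1$ we keep $k\le N$. At level $j\ge2$ we keep the multiples of $j$ up to $D$. A table consists of $O(b)$-bit integers times one common power of two.

At a product gate, compute the exact convolution by fast integer multiplication and round up. At a sum gate, round the summands up to a common scale and add them. In both cases the rounding unit is about $2^{-b}$ times the largest entry. Zero entries stay zero. The total time is $\tilde O(N)$.

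Measure the total excess of a table relative to $Q_g(y)$. Each gate multiplies this relative excess by $O(1)$ and adds $n^{O(1)}2^{-b}$. Since $\Delta=o(b)$,
$$\text{the total excess of }t_g\text{ is at most }2^{-b/2}Q_g(y).\tag{12}$$

A *descent* from $(g,k)$ chooses a summand, or a split of $k$ between the two factors, and recurses. Each option has probability equal to its exact contribution, computed from the children's tables, divided by $t_g[k]$. With the leftover probability the descent aborts. The probabilities telescope, so each parse tree of size $k$ is produced with probability exactly
$$\text{mass}/t_g[k].\tag{13}$$

We implement the choices in two ways.

*Alias tables.* For all sum gates, and for product gates with $k\le n^{0.1}$, build an alias table [21] for each $(g,k)$. This takes total time $\tilde O(N)$. At sum gates it uses the rounded contributions, followed by a coin that corrects the rounding. A choice needs one uniform index and $O(1)$ comparisons of uniform reals with stored numbers. The first word settles a comparison with probability at least $1-1/n$. Otherwise, generating further digits takes expected time $\tilde O(1)$. So each choice is exact and costs $O(1)$ in expectation.

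*Large splits.* Fix an integer $B$. For each residue $r$ modulo $B$, restrict the first factor's table to indices congruent to $r$, and precompute its convolution with the second factor's table. This multiplies the preprocessing time by $B$. To split $k$, choose a residue and then scan it, in time
$$\tilde O(B+k/B).\tag{14}$$

Here we take $B=n^{0.01}$, so preprocessing costs $\tilde O(n^{0.99})$. In a parse tree of size $n$, the sizes at any one depth sum to at most $n$. There are thus at most $\Delta n^{0.9}$ nodes of size above $n^{0.1}$, and by (14) they cost $\tilde O(n^{0.99})$ in total. The other $O(n)$ nodes cost $O(1)$ each.

Consequently, descents that generate disjoint parts of a parse tree of size $n$ take total expected time $O(n)$. This also holds for runs that abort, because every positive table entry comes from an actual parse tree.

### 6.3 The skeleton

For a gate $g$ of level $1$, let $g^-$ and $g^+$ denote its parse trees of size at most $N$ and greater than $N$. For a product $g=uv$, let $g^\circ$ denote the trees of $g^+$ whose two children both have size at most $N$. We call $g^-$ and $g^\circ$ *pieces*. Their tables and descents come from Section 6.2, if we retain each product convolution up to size $2N$.

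At a sum gate, $g^+$ is the corresponding sum of the children's $+$ parts. At a product gate,
$$g^+=g^\circ+u^+v^++u^+v^-+u^-v^+ .$$
For inputs and dilation gates, $g^+$ is empty. These equations form the *skeleton*, a circuit of size $\tilde O(1)$ and depth $O(\Delta)$ whose inputs are pieces. A parse tree of size $m>N$ has at most $\Delta m/N$ nodes of size above $N$. It therefore has at most $Rm/n$ pieces.

Give a piece of size $k$ the *coarse size*
$$\kappa(k)=q\lfloor k/H\rfloor+(k\bmod q).$$
Then $\kappa(k)\equiv k\pmod q$ and $|\kappa(k)-qk/H|\le q$. The coarse size of a parse tree is the sum over its pieces. Put
$$\mathcal T=\{t:\ t\equiv n\!\!\pmod q,\ \ |t-qn/H|\le qR\}.$$
Every parse tree of size $n$ has coarse size in $\mathcal T$. Conversely, suppose a parse tree of size $m$ has coarse size in $\mathcal T$. Then $m\equiv n\pmod q$ and $|m-n|\le HR(1+m/n)$, so
$$|m-n|\le3HR=\tilde O(n^{0.06}).\tag{15}$$

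Aggregate the table of each piece by coarse size. Then compute rounded-up tables for the skeleton as in Section 6.2, up to $\max\mathcal T=O(n^{0.96})$, now with $B=n^{0.03}$. This takes time $\tilde O(n^{0.99})$. Let $\hat t_F$ be the table at the output. The argument for (12) bounds its total excess by $2^{-b/2}Q(y)$. By (10), (11) and (15),
$$y^{-n}\sum_{t\in\mathcal T}\hat t_F[t]=\tilde O(n^{0.06})\,f_n.\tag{16}$$

A descent through the skeleton from $t\in\mathcal T$ visits $\tilde O(R)$ nodes. By (14), it takes expected time $\tilde O(n^{0.93})$. Within the same time we can choose an exact size for each piece, in proportion to its table, among the at most $H$ sizes with the given coarse size.

### 6.4 One trial

Let $\xi_F$ be $y^{-n}$, rounded down with relative error at most $2^{-b}$. For a symmetric term, let $\beta_F$ be a floating-point number within a factor $2$ of $2^{-b}Q(y)y^{-n}$. For other terms put $\beta_F=0$.

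For a symmetric term, Lemmas 6 and 7 give $\sum_{m\le2n}f_my^m\le3Q(y)$. By Lemma 6 again, the total weight $f_n^{\rm bad}$ of bad trees of size $n$ is at most $\beta_F$.

Let $\Gamma$ be an upper bound, within a factor $2$, for
$$\sum_F\Big(\beta_F+\xi_F\sum_{t\in\mathcal T}\hat t_F[t]\Big).$$
Repeat the following trial until it succeeds.

1. Choose a pair $(F,t)$ with probability $\xi_F\hat t_F[t]/\Gamma$, or $(F,\text{bad})$ with probability $\beta_F/\Gamma$. Abort with the leftover probability.
2. For $(F,t)$, descend through the skeleton and choose the exact sizes of the pieces. Abort unless they sum to $n$.
3. Descend inside the pieces, and decode the result to a good tree $\tau$.
4. Let $\vartheta(\tau)$ be the product of $\theta(\tau)$, $\xi_F$ and the input values used. It depends only on $\tau$ and lies in $[1-\eta,1]$. Accept with probability $(1-\eta)/\vartheta(\tau)$.

The probability in step 4 is at least $1-\eta$. We therefore accept outright with probability $1-\eta$. Only in the remaining case do we compute $\vartheta(\tau)$ exactly, in polynomial time, and toss the residual coin.

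If step 1 chooses $(F,\text{bad})$, compute $f_n^{\rm bad}$ exactly. With probability $(1-\eta)f_n^{\rm bad}/\beta_F$, output a bad tree of size $n$ drawn in proportion to its weight, and otherwise abort. The ordinary recursive method does this in expected polynomial time. Its tables are indexed by nonterminal, dilation factor, size, number of children and goodness, and their entries are rationals of polynomial length.

### 6.5 Proof of Theorem 1

*Exactness.* Apply (13) to the skeleton and to the pieces. Steps 1–3 produce a given good tree $\tau$ of size $n$ with probability $\vartheta(\tau)w(\tau)/\Gamma$. Hence one trial outputs each tree of size $n$, good or bad, with probability exactly
$$(1-\eta)\,w(\tau)/\Gamma .$$
By Section 2, the decoded object is exactly uniform.

*Running time.* Preprocessing takes time $\tilde O(n^{0.99})$. Put $a_n=\sum_Ff_n$. The expected number of trials is $\Gamma/((1-\eta)a_n)$, which is $\tilde O(n^{0.06})$ by (10) and (16). Steps 1 and 2 therefore cost $\tilde O(n^{0.06}\cdot n^{0.93})=o(n)$ in total.

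The probability that a trial chooses $F$ and reaches step 3 is $\xi_F/\Gamma$ times the coefficient of $z^n$ obtained by evaluating the skeleton exactly on the tables of the pieces. By the argument for (12), this is at most
$$\big(f_n+2^{-b/2}Q(y)y^{-n}\big)/\Gamma\le2f_n/\Gamma .$$
So step 3 runs $O(1)$ times in expectation. Each run takes expected time $O(n)$, by Section 6.2.

The polynomial-time computations run $O(\eta+\sum_F\beta_F/a_n)$ times in expectation. By (10), this is smaller than every inverse power of $n$. Finally, decoding the tree and drawing a uniform labelling take expected time $O(n)$. ∎

## 7. Scope

Theorem 1 concerns a fixed specification. The constants, including the size beyond which the construction applies, are very large, and I make no claim of practical efficiency. The powerset operator and the differential systems, which [17] treats as extensions beyond constructible species, are not covered.
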